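\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\cal E}}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}
\newcommand{\bX}{{\bf X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Dipole-mode vector solitons in photorefractive media: Existence and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dipole-mode vector solitons analytically in the full anisotropic nonlocal model of a biased photorefractive crystal, where they have been known only from numerical work. First, we prove that at any sufficiently low intensity the model has a connected family of exact dipole-mode solitons with {\em every ratio of the two beam powers}. The family joins the fundamental soliton to the scalar bound dipole. Next, we derive, with error bounds, an explicit law for fast soliton-dipole and dipole-dipole collisions. It gives the linear and angular momenta transferred to a dipole for any impact parameter, collision direction, and mutual coherence of the beams.
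\end{abstract}

\maketitle

\section{Introduction}

Self-trapped light beams can bind into composite objects that have a shape and an orientation. The simplest is the {\em dipole-mode vector soliton}, in which a nodeless beam and a two-lobed beam share the waveguide they induce. It was predicted for an isotropic saturable medium \cite{pred} and observed in photorefractive crystals \cite{obs}. Its linear stability in the isotropic model was analyzed in Ref.~\cite{yang}.

Krolikowski {\em et al.} \cite{source} showed by simulations and experiments that these solitons scatter like molecules: they survive many collisions and convert linear momentum into rotation. Their crystals are described by the anisotropic nonlocal model of Zozulya and Anderson \cite{za}. Their simulations of this model started from approximate Gaussian profiles, and the outcomes were explained by qualitative rules.

Stationary states of the anisotropic model have been computed numerically. They include the fundamental soliton \cite{fund}, the scalar bound dipole \cite{mamaev}, and dipole-mode vector solitons \cite{neshev,motzek}. In particular, Motzek {\em et al.} \cite{motzek} found a continuous family between the two scalar states. The sign of the force between solitons is known to depend on direction \cite{anom}. On the rigorous side, Bid\'egaray-Fesquet and Saut \cite{bfs} treated the Cauchy problem and obtained nonexistence results for two-dimensional solitary waves. Cipolatti \cite{cip} constructed scalar ground states of the Davey--Stewartson equation, which is the zero-intensity limit of the model. We know of no existence proof in the full model, even for the fundamental soliton. The difficulty is that the full model has no known variational principle, and its nonlocal response changes sign.

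In this paper we prove that the whole family exists at low intensity (Theorem~1) and obtain a quantitative scattering law for its members (Theorem~2). The main observation is that the zero-intensity problem preserves positivity after a Fourier transform {\em along the bias field only}, provided the dipole is perpendicular to the field. This gives a compact set of solutions with nonzero topological degree, which a small nonvariational perturbation cannot remove.

We borrow several tools: degree theory for solitary waves \cite{bbb}, Fourier rearrangement \cite{sok}, rescaling \cite{gs}, growth bounds from stability inequalities \cite{farina}, moving planes \cite{gni}, and the critical coupling of inverse-square potentials \cite{levy}. The collision analysis follows the high-velocity method of linear scattering theory \cite{enss}. Fast collisions of scalar solitons in Hamiltonian models were treated in Ref.~\cite{afs}.

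Section II constructs the solitons. Section III derives the scattering law and applies it to the two types of collision considered in Ref.~\cite{source}. Section IV summarizes the results and their limits.

\section{Dipole-mode solitons in an anisotropic nonlocal medium}

\subsection{Model and solitons}

Let $\Psi\in\mathbb C^N$ collect the envelopes of $N$ mutually incoherent beams, and put $I=|\Psi|^2$ and $\br=(x,y)$. For a bias field along $x$, the model is \cite{za,source}
\[
i\Psi_z+\tfrac12\nabla^2\Psi=-\tfrac{\gamma}{2}\varphi_x\Psi,\qquad
\nabla^2\varphi+\nabla\varphi\cdot\nabla\ln(1+I)=E_0x_0\,\partial_x\ln(1+I).
\]
We take the focusing sign $\gamma E_0x_0>0$. For $\epsilon>0$, put $k^2=\epsilon\gamma E_0x_0$ and use $k\br$, $k^2z/2$, $\Psi/\sqrt\epsilon$, and $\phi=k\varphi/(\epsilon E_0x_0)$ as new variables. Without approximation,
\begin{equation}\label{model}
i\Psi_z+\nabla^2\Psi+\phi_x\Psi=0,\qquad
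\nabla\cdot[(1+\epsilon\rho)\nabla\phi]=\rho_x,\qquad \rho=|\Psi|^2,
\end{equation}
where we require $\nabla\phi\in L^2$. The physical intensity is $I=\epsilon\rho$.

\begin{theorem}
There is $\epsilon_0>0$ such that, for each $0\le\epsilon\le\epsilon_0$, Eqs.~(\ref{model}) have a compact connected family of nonzero solutions
\[
\Psi=\big(u(\br)e^{i\lambda z},\,v(\br)e^{iz}\big),\qquad u,v\in H^2,\quad 0<\lambda<1,
\]
on which the power fraction $t=\int u^2/\int(u^2+v^2)$ takes every value in $[0,1]$. Both profiles are real and even in $x$. The profile $v$ is even in $y$, and positive if $t<1$. The profile $u$ is odd in $y$, and positive for $y>0$ if $t>0$. The profiles and their derivatives obey exponential decay bounds that are uniform in $\epsilon$ and along the family.
\end{theorem}

The proof occupies the rest of this section. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\jb{\br}=(1+r^2)^{1/2}$, and $c,C$ for positive constants.

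With $\Pi=\nabla\nabla^{-2}{\rm div}$, the index change is
\begin{equation}\label{series}
\phi_x={\cal N}_\epsilon(\rho)=\sum_{k\ge0}(-\epsilon)^k\,\be_x\cdot(\Pi\rho)^{k+1}\be_x ,
\end{equation}
where $\rho$ acts by multiplication. The series converges in the algebra $H^2$ when $\epsilon\|\rho\|_{H^2}$ is small. Its first term is $\E\rho$, where $\E$ has the symbol $m({\bf k})=k_x^2/|{\bf k}|^2$. Equivalently,
\begin{equation}\label{kernel}
\E\rho=\tfrac12\rho+{\rm p.v.}\,K*\rho,\qquad K=\frac{y^2-x^2}{2\pi r^4}.
\end{equation}
We put $Q(f)=(f,\E f)$ and note that
\begin{equation}\label{dual}
\|\E f\|^2\le Q(f)\le\|f\|^2,\qquad (f,g_x)^2\le Q(f)\|\nabla g\|^2 .
\end{equation}

\subsection{Self-consistent waveguides}

Let $V$ be bounded, even in $x$ and $y$, and zero at infinity. Let $-\lambda_1$ and $-\lambda_2$ be the bottoms of the spectrum of $-\nabla^2-V$ on functions odd and even in $y$, respectively. If $\lambda_1>0$, these are simple eigenvalues in their sectors, and $\lambda_1<\lambda_2$. The normalized modes $a_V$ and $b_V$, chosen positive for $y>0$, depend smoothly on $V\in L^\infty$.

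We add an auxiliary waveguide $\tau U$, with $U=\jb{\br}^{-1}$ and $0\le\tau\le\tau_*$, where $\lambda_2(\tau_*U)=1$. For $t\in[0,1]$, $P\in\mathbb R$, and real $a,b\in H^2$ with the parities of $u,v$, define
\begin{equation}\label{map}
{\cal T}(a,b,P)=\big(a_V,\ b_V,\ P+1-\lambda_2(V)\big),\qquad
V={\cal N}_\epsilon(Pq)+\tau U,\quad q=ta^2+(1-t)b^2,
\end{equation}
whenever $\lambda_1(V)>0$. A fixed point with $\tau=0$ and $P>0$ is a soliton of total power $P$, with $u=\sqrt{tP}\,a$ and $v=\sqrt{(1-t)P}\,b$.

Let $\tilde f(\xi,y)=\int e^{-i\xi x}f\,dx$, and write $f\succeq0$ if $\tilde f\ge0$. If $f,g\succeq0$, then
\[
fg\succeq0,\qquad (f,g)\ge0,\qquad |f(x,y)|\le f(0,y).
\]
We have $U\succeq0$, because $U$ is a positive superposition of Gaussians. Although $K$ changes sign, $\E$ preserves this order:
\begin{equation}\label{partial}
\widetilde{\E\rho}(\xi,y)=\frac{|\xi|}{2}\int e^{-|\xi||y-y'|}\tilde\rho(\xi,y')\,dy' .
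\end{equation}

For real $f$, let $f^\sharp$ be the function with transform $|\tilde f|$. This operation preserves $\|f\|$ and a zero trace on $y=0$, and it does not increase $\|\nabla f\|$. By the triangle inequality in the convolutions, it does not decrease $\int Uf^2$ or, when applied to each component, $Q(\sum f_j^2)$.

Let $\Sigma$ be the set of all $(t,\tau,a,b,P)$ that are fixed points at $\epsilon=0$ and satisfy
\[
P\ge0,\qquad |a|\succeq0,\qquad b\succeq0 .
\]
On $\Sigma$ we write $\psi=(\psi_1,\psi_2)=(|u|,v)$. Then $\rho\succeq0$ and $V=\E\rho+\tau U\succeq0$. The modes decay exponentially, so the transforms of $|a|$ and $b$ are analytic in $\xi$. They are positive at $\xi=0$ for $y\ne0$, and hence positive almost everywhere. We will show that $\Sigma$ is compact and isolated, and that it has degree one.

\subsection{Two inequalities}

The first inequality will give a minimum power for self-trapping.

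\begin{lemma}
For $0\le f\in H^1$, $\;Q(f^2)\le\frac{11}{20\pi}\|f\|^2\|\nabla f\|^2$.
\end{lemma}

\pf Scale so that $\|f\|^2=1$ and $\|\nabla f\|^2=\pi$, and put $I_p=\int f^p$. We must show $Q(f^2)\le0.55$.

Del Pino and Dolbeault \cite{dpd} proved that, in the plane and for $p>1$, the quotient $\int f^{2p}/(\|\nabla f\|^{p-1}\int f^{p+1})$ is maximized by $(1+r^2)^{-1/(p-1)}$. Evaluating the maximum for $p=1+2s$ gives
\[
I_{2+4s}\le(1+s)^{s-1}I_{2+2s}.
\]
In particular, $I_3^2\ge\frac32I_4^2$. Multiply the inequalities for $s=2^{-k}$, $k\ge1$, and use $(1-s)\ln(1+s)\ge s-\frac32s^2$ for $k\ge4$. This gives
\[
-\ln I_4\ge0.202+0.167+0.103+0.117>\ln1.8 .
\]
Thus $I_4\le5/9$. Since $Q(f^2)\le I_4$, we may assume $I_4\ge0.55$.

Let $Q'=I_4-Q(f^2)$, which is the form with symbol $k_y^2/|{\bf k}|^2$. Put $g=(f-I_3/3)_+$ and
\[
F(h)=\int f^2(x,y+h)\,g(x,y)\,d\br\ge0 .
\]
Then $F(0)\ge2I_3/3$, and $|F'|\le\sqrt{\pi Q'}$ by the analog of (\ref{dual}). Also $g\le3f^2/(4I_3)$. With $\mu(x)=\int f^2dy$, we obtain
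\[
\frac{4I_3^2}{9\sqrt{\pi Q'}}\le\int F\,dh\le\frac{3}{4I_3}\int\mu^2dx\le\frac{3}{4I_3}\sqrt{\frac\pi3}.
\]
The last step applies the one-dimensional inequality $\int w^4\le3^{-1/2}\|w\|^3\|w'\|$ \cite{nagy} to $w=\sqrt\mu$. Hence
\[
Q'\ge\frac{256I_3^6}{243\pi^2}\ge\frac{32I_4^6}{9\pi^2}>0.009,
\]
and $Q(f^2)<5/9-0.009<0.55$. \epf

The second inequality will confine the light along the bias field.

\begin{lemma}
On $\Sigma$, every smooth $\chi$ that is odd in $x$, with $\chi$ and $\nabla\chi$ bounded, satisfies
\begin{equation}\label{stab}
2Q(\chi\rho)\le\int|\nabla\chi|^2\rho .
\end{equation}
\end{lemma}

\pf Let $H_j=-\nabla^2+\lambda_j-V$. For real $f=(f_1,f_2)\in H^1$ with $f_1=0$ on $y=0$, put
\[
S(f)=\sum_j(f_j,H_jf_j)-\tfrac12Q(|f|^2-\rho).
\]
The sum is nonnegative, by the definition of $\lambda_j$. Up to a constant, $S$ equals
\[
\sum_j\int\big[|\nabla f_j|^2+(\lambda_j-\tau U)f_j^2\big]-\tfrac12Q(|f|^2),
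\]
so $S(f)\ge S(f^\sharp)$. For $f=(1+s\chi)\psi$, the mode equations give
\[
S(f)=s^2\Big[\int|\nabla\chi|^2\rho-2Q(\chi\rho)\Big]+O(s^3).
\]
The transform of $\chi\psi_j$ is imaginary, so that of $f_j^\sharp$ is $(\tilde\psi_j^2+s^2|\widetilde{\chi\psi_j}|^2)^{1/2}$. Each $\tilde\psi_j$ is identically zero or positive almost everywhere. Dominated convergence therefore gives $\|f^\sharp-\psi\|=o(s)$. The same formula shows that $f^\sharp$ is uniformly bounded. Thus
\[
S(f)\ge S(f^\sharp)\ge-\tfrac12\big\||f^\sharp|^2-\rho\big\|^2=o(s^2),
\]
which proves (\ref{stab}). \epf

\subsection{Confinement of the beams}

\begin{lemma}
The set $\Sigma$ is compact. Its points with $\tau=0$ have $P\ge40\pi/11$.
\end{lemma}

\pf {\em Step 1: Local bounds.} Let $\kappa^2=\max(\rho+V)$. The maximum is attained on the $y$ axis, and $\kappa^2\ge\lambda_2=1$. In Steps 1 and 2 we rescale:
\[
\psi\to\kappa^{-1}\psi(\br/\kappa),\qquad V\to\kappa^{-2}V(\br/\kappa),\qquad\lambda_j\to\kappa^{-2}\lambda_j .
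\]
Then $\rho,|V|\le1$, and (\ref{stab}) is unchanged. With (\ref{dual}) it gives
\begin{equation}\label{stab2}
2\Big(\int\chi\rho\,g_x\Big)^2\le\|\nabla g\|^2\int|\nabla\chi|^2\rho .
\end{equation}

Write $\bX=(X,Y)=(x,y-y_0)/R$, and take $g=e^{-|\bX|^2}$ and $\chi=Xg$. This gives $(\int X^2g^2\rho)^2\le CR^2$, so $\int_{|\bX|<1}x^2\rho\le CR^3$. Splitting the disc at $|x|=R^{2/3}$, we find
\begin{equation}\label{growth}
\int_{B_R}\rho\le CR^{5/3},\qquad R\ge1,
\end{equation}
for discs $B_R$ centered on the $y$ axis. The bound extends to all centers. Indeed, since $\rho\succeq0$, the integral $\int\rho\,(1-|x-x_1|/2R)_+dx$ is largest at $x_1=0$.

By (\ref{growth}), distances greater than $R$ contribute at most $CR^{-1/3}$ to (\ref{kernel}). Elliptic regularity now bounds every derivative of $u$, $v$, and $V$ uniformly. Thus any sequence of solutions, shifted along $y$, has a subsequence that converges locally with all derivatives, and (\ref{kernel}) passes to the limit. We take such subsequences without comment.

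We also have
\begin{equation}\label{xdecay}
\E\rho\to0\quad\mbox{as }|x|\to\infty,\quad\mbox{uniformly in $y$ and on $\Sigma$}.
\end{equation}
To see this, let $\br_1=(4R,y)$. Choose an odd cutoff $\chi$, equal to one on $B_R(\br_1)$ and supported in $B_{2R}(\br_1)$ and its mirror image. By (\ref{dual}), (\ref{stab}), and (\ref{growth}), $\|\E(\chi\rho)\|^2\le CR^{-1/3}$. On $B_1(\br_1)$ we have $|\E[(1-\chi)\rho]|\le CR^{-1/3}$. The derivative bounds then give (\ref{xdecay}).

\medskip
{\em Step 2: The dipole mode stays bound.} We claim that $\lambda_1/\kappa^2\ge c$ in the original variables. Suppose instead that this ratio tends to zero along a sequence.

Fix a nonzero real $\zeta\succeq0$ in $C_c^\infty(y>0)$. Testing with $\zeta(\br/R)$ gives $\lambda_1\ge c\tau/R-C/R^2$ for $R\ge1$. Hence $\lambda_1\ge c\tau^2$, and so $\tau/\kappa^2\to0$.

Shift the rescaled solutions so that a maximum point of $\rho+V$ with $x=0$, $y\ge0$ lies at the origin. In the limit, $V=\E\rho$ and $(\rho+V)(0)=1$, so $\rho\not\equiv0$. Moreover,
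\begin{equation}\label{half}
\int Vf^2\le\|\nabla f\|^2\qquad\mbox{for all } f\in C_c^\infty(y>0).
\end{equation}

We first show that the limit has finite power. Put $\bX=\br/R$ and $M_R=\int\rho\jb{\bX}^{-2}$, which is finite by (\ref{growth}). Inequality (\ref{stab2}) with $g=\jb{\bX}^{-1}$ and $\chi=Xg$ passes to the limit and gives
\[
\int\rho X^2\jb{\bX}^{-4}\le C\sqrt{M_R}.
\]
The function $\omega=\E\zeta^2$ is even in $x$, with $|\omega|\le C\jb{\br}^{-2}$ and $|\omega_{xx}|\le C\jb{\br}^{-4}$. It is positive on the $y$ axis by (\ref{partial}), and (\ref{kernel}) then gives $\omega(0,y)\ge c\jb{y}^{-2}$. Using Taylor's formula for $|x|\le\jb{y}$, and the bound on $|\omega|$ elsewhere, we get
\[
\omega\ge c\jb{\br}^{-2}-Cx^2\jb{\br}^{-4}.
\]
Thus (\ref{half}) with $f=\zeta(\br/R)$ yields $cM_R-C\sqrt{M_R}\le C$. Letting $R\to\infty$ shows that $P_\infty=\int\rho$ is finite.

Now dilate an arbitrary $f$ in (\ref{half}) to infinite size. Dominated convergence gives $P_\infty\int Kf^2\le\|\nabla f\|^2$. By density we may take, in polar coordinates on $0<\vartheta<\pi$,
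\[
f=h(s\ln r)\big(\sin\vartheta-\tfrac1{10}\sin3\vartheta\big),\qquad h\in C_c^\infty(\mathbb R).
\]
As $s\to0$ the inequality becomes $\frac65P_\infty/(4\pi)\le\frac{109}{100}$, that is,
\begin{equation}\label{upper}
P_\infty\le109\pi/30 .
\end{equation}

On the other hand, the limit has $u,v\in H^2$, and $V=\phi_x$ with $\nabla^2\phi=\rho_x$ and $\nabla\phi\in L^2$. Put $T=\|\nabla u\|^2+\|\nabla v\|^2$ and $\Lambda=\lambda_1\|u\|^2+\lambda_2\|v\|^2$, using the limiting eigenvalues. The mode equations give $T+\Lambda=Q(\rho)$. Multiplying the three equations by $\br\cdot\nabla u$, $\br\cdot\nabla v$, and $\br\cdot\nabla\phi$, with a cutoff sent to infinity, gives the virial identity $2\Lambda=Q(\rho)$. Hence $Q(\rho)=2T$. Since $\|\nabla\sqrt\rho\|^2\le T$, Lemma~1 gives
\begin{equation}\label{lower}
P_\infty\ge40\pi/11>109\pi/30 .
\end{equation}
This contradicts (\ref{upper}) and proves the claim. The derivation of (\ref{lower}) also proves the second statement of the lemma.

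\medskip
{\em Step 3: Balance of forces.} We return to the original variables. By Step 2, $\kappa\le C$ and $\lambda_1\ge2c_0$ for some $c_0>0$. By (\ref{xdecay}), the set $\Omega=\{V\ge c_0\}$ lies in a fixed strip $|x|\le C$. The maximum principle on discs outside $\Omega$ gives
\begin{equation}\label{decay}
|u|+|v|\le Ce^{-c\,{\rm dist}(\br,\Omega)},
\end{equation}
and elliptic estimates give the same bound for derivatives.

Let $V_+$ and $V_-$ be the parts of the integral (\ref{partial}) over $y'>y$ and $y'<y$. Then
\[
\partial_y\widetilde{\E\rho}=|\xi|(V_+-V_-),\qquad
\partial_y(V_+V_-)=\tfrac12|\xi|\tilde\rho\,(V_+-V_-).
\]
Define $p(y)=\int(u_y^2-uu_{yy}+v_y^2-vv_{yy})\,dx$. The mode equations give $p'=\int\rho V_y\,dx$. Integrating from $+\infty$, we obtain
\begin{equation}\label{force}
p(\ell)=\frac1\pi\int(V_+V_-)(\xi,\ell)\,d\xi+\tau\int_{y>\ell}\frac{y\rho}{\jb{\br}^{3}}\,d\br .
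\end{equation}
Both terms are nonnegative for $\ell\ge0$.

It remains to bound $\Omega$ in $y$. Suppose that $y_n=\max\{y:V_n(0,y)\ge c_0\}\to\infty$ along a sequence. Shift by $y_n$ and pass to a limit, again denoted by $\psi$ and $V=\E\rho$. It is nonzero, since $V(0)=c_0$. Each $\psi_j\succeq0$ solves its mode equation in the whole plane, and is positive or identically zero. By (\ref{decay}), $|\psi|\le Ce^{-c|x|-cy_+}$, so $V\to0$ as $|x|+y_+\to\infty$. Formula (\ref{partial}) for $\xi\ne0$ and the inequality $p\ge\pi^{-1}\int V_+V_-d\xi$ also pass to the limit.

\medskip
{\em Step 4: The limit is an isolated beam.} We use moving planes in the order $\succeq$. Put $f^\ell(x,y)=f(x,2\ell-y)$, and define $w=w^{(\ell)}\in L^2$ by
\[
\tilde w_j=1_{y>\ell}\,(\tilde\psi_j-\tilde\psi_j^\ell)_+ .
\]
On $y>\ell$, the difference $\psi_j-\psi_j^\ell$ is obtained from $V\psi_j-V^\ell\psi_j^\ell$ by the Dirichlet Green function of $\lambda_j-\nabla^2$. Likewise, $V-V^\ell$ is obtained from $\rho-\rho^\ell$ by the kernel in (\ref{partial}) minus its mirror image. For each $\xi\ne0$, these kernels are strictly positive and smaller than their whole-line versions.

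For nonnegative numbers, $\alpha\beta-\alpha'\beta'\le(\alpha-\alpha')_+\beta+\alpha(\beta-\beta')_+$. Using this in the convolutions over $\xi$, we find for any $L\le\ell$ that
\[
0\preceq w_j\preceq({\cal K}_Lw)_j\equiv(\lambda_j-\nabla^2)^{-1}1_{y>L}\big[2\psi_j\,\E(1_{y>L}\,\psi\cdot w)+Vw_j\big].
\]
Therefore $\|w\|\le\|{\cal K}_Lw\|$. Since $\psi$ and $V$ vanish at infinity in $y>L$, the operator ${\cal K}_L$ is compact on $L^2$, and its norm tends to zero as $L\to\infty$. Hence $w^{(\ell)}=0$ for large $\ell$. Let $(\ell_0,\infty)$ be the largest such interval.

If $\ell_0=-\infty$, each $\tilde\psi_j$ is nonincreasing in $y$. Then $\psi$ has a nonzero limit as $y\to-\infty$, and the derivative bounds give $p\to0$. But both $V_\pm$ tend to $\frac12\tilde\rho(\xi,-\infty)$, which contradicts $p\ge\pi^{-1}\int V_+V_-d\xi$.

So $\ell_0$ is finite, $w^{(\ell_0)}=0$, and $w^{(\ell_k)}\ne0$ for some $\ell_k\uparrow\ell_0$. By compactness of ${\cal K}_{\ell_0-1}$, the normalized $w^{(\ell_k)}$ have a nonzero weak limit. Its transform vanishes for $y<\ell_0$ and wherever $\tilde\psi_j<\tilde\psi_j^{\ell_0}$. Thus, for some $j$ with $\psi_j>0$, we have $\tilde\psi_j=\tilde\psi_j^{\ell_0}$ on a set of positive measure in $y>\ell_0$.

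On this half-plane the source $F=V^{\ell_0}\psi_j^{\ell_0}-V\psi_j$ satisfies $F\succeq0$. Strict positivity of the Green function forces $\tilde F(\xi,\cdot)=0$ for a set of $\xi$ of positive measure. As $F$ decays exponentially in $x$, $\tilde F$ is analytic in $\xi$, and so $F=0$. It follows that $\psi_j=\psi_j^{\ell_0}$ and then $V=V^{\ell_0}$. In particular, $V(0,y)\le c_0/2$ for $y\le-D$, with some $D>0$.

\medskip
{\em Step 5: An isolated beam cannot be in equilibrium.} Let $y_n'$ be the largest $y\le y_n-D$ with $V_n(0,y)\ge c_0$. By symmetry $y_n'\ge-y_n$, and by Step 4 we have $d_n=y_n-y_n'\to\infty$. At $\ell=(y_n+y_n')/2\ge0$, the bound (\ref{decay}) gives $p(\ell)\le Ce^{-cd_n}$. A fixed positive power lies within a bounded distance of $(0,y_n)$. Along a subsequence, one of two cases holds.

(i) $\tau_nU(0,y_n')\ge c_0/2$. Then $\tau_n\ge c$ and $|y_n'|\le C$. The second term of (\ref{force}) is at least $cd_n^{-2}$.

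(ii) $\E\rho_n(0,y_n')\ge c_0/2$. By Step 1, a fixed positive power also lies within a bounded distance of $(0,y_n')$. Since $|\partial_\xi\tilde\rho_n|\le C$, we have $V_\pm(\xi,\ell)\ge c|\xi|e^{-|\xi|d_n/2}$ for $|\xi|\le c$. The first term of (\ref{force}) is at least $cd_n^{-3}$.

Both cases contradict the exponential bound. Hence $\Omega$ lies in a fixed disc, and $P\le C$ by (\ref{decay}). The normalized modes $a,b$ and their derivatives obey the same uniform decay bounds, so they are precompact in $H^2$. The conditions defining $\Sigma$ pass to limits because $\lambda_1\ge2c_0$. \epf

\subsection{The family of composite solitons}

The full response ${\cal N}_\epsilon$ need not preserve our order, so we must isolate $\Sigma$ among all fixed points.

\begin{lemma}
At $\epsilon=0$, every fixed point sufficiently close to $\Sigma$ belongs to $\Sigma$.
\end{lemma}

\pf Consider fixed points converging to a point of $\Sigma$. If the limit has $P=0$, then $\lambda_2(P\E q+\tau U)$ is strictly increasing in $P$ nearby, because its derivative at the limit is $(b^2,\E q)>0$. Since $\lambda_2(\tau U)\le1$, the nearby fixed points have $P\ge0$. If the limit has $P>0$, this is immediate.

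Write $f=(|a|,b)=f^+-f^-$, where $f^\pm$ have the positive and negative parts of $\tilde f$ as their transforms. Put $(t_1,t_2)=(t,1-t)$. Then $V=V'-V''$, with
\[
V'=\tau U+P\E\sum_jt_j\big[(f_j^+)^2+(f_j^-)^2\big]\succeq0,\qquad
V''=2P\E\sum_jt_jf_j^+f_j^-\succeq0 .
\]
Test the mode equations with $f_j^-$, noting that $f_1^-=0$ on $y=0$. This gives
\begin{equation}\label{neg}
c\|f^-\|_{H^1}^2\le-\sum_j(f_j^-,Vf_j)\le\int V'|f^-|^2+C\sum_j\|f_j^+f_j^-\|^2 .
\end{equation}

Suppose $f^-\ne0$ along a subsequence. The limiting transforms are positive almost everywhere, so $h=f^-/\|f^-\|_{H^1}$ tends weakly to zero in $H^1$. Hence $\int U|h|^2\to0$, and $|h|^2$ tends weakly to zero in $L^2$. The functions $f^\pm$ converge in $L^2$ and are bounded in $H^1$, so they converge in $L^4$. Thus $V'-\tau U$ and $(f_j^+)^2$ converge in $L^2$. Dividing (\ref{neg}) by $\|f^-\|_{H^1}^2$ and taking the limit gives $c\le0$, a contradiction. \epf

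\noindent{\em Proof of Theorem 1.} Let ${\cal O}$ be a small neighborhood of $\Sigma$, relative to $0\le t\le1$ and $0\le\tau\le\tau_*$. By Lemmas 3 and 4, we may assume that its closure contains no other fixed points at $\epsilon=0$.

For small ${\cal O}$ and $\epsilon$, we have $\lambda_1\ge\frac74c_0$ on $\overline{\cal O}$, and $V\le\frac54c_0$ outside a fixed disc. The modes $a_V,b_V$ are then bounded in $H^4$ and decay uniformly. So ${\cal T}$ is a compact continuous map on $\overline{\cal O}$, jointly in $\epsilon$. Consequently, there is $\epsilon_0>0$ such that no fixed point lies on $\partial{\cal O}$ for $\epsilon\le\epsilon_0$. The Leray--Schauder degree of ${\rm id}-{\cal T}$ on the slices of ${\cal O}$ is therefore independent of $(t,\tau,\epsilon)$.

We compute it at $\epsilon=0$ and $\tau=\tau_*$. The modes $a_*,b_*$ of $\tau_*U$ satisfy $|a_*|,b_*\succeq0$, because $\sharp$ does not increase their Rayleigh quotients and the minimizers are unique. Any point of $\Sigma$ on this slice has
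\[
1=\lambda_2\ge1+P(b_*^2,\E q),
\]
so $P=0$. The only fixed point is thus $(a_*,b_*,0)$. There $V$ does not depend on $(a,b)$, so the derivative of ${\rm id}-{\cal T}$ is triangular. Its diagonal entries are ${\rm id}$, ${\rm id}$, and $(b_*^2,\E q)>0$. The degree is one.

Now fix $\tau=0$ and $\epsilon\le\epsilon_0$. By the continuation theorem \cite{ls}, a compact homotopy with nonzero degree and no boundary fixed points has a compact connected set of fixed points joining its two ends. We apply this in $t\in[0,1]$. Lemma~3 ensures $P>0$ if ${\cal O}$ is small. The signs and parities hold by construction. The decay of derivatives follows from elliptic regularity for (\ref{model}). \epf

\section{Soliton scattering in an anisotropic nonlocal medium}

\subsection{Scattering law}

Let $\Psi_1$ and $\Psi_2$ be solitons from Theorem~1 with the same $\epsilon$. Map each into $\mathbb C^N$ by a constant linear isometry; this allows arbitrary phases and any choice of which beams are mutually coherent. Put
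\[
\be=(\cos\theta,\sin\theta),\qquad\be^\perp=(-\sin\theta,\cos\theta),\qquad\br=\sigma\be+\eta\be^\perp .
\]
We center $\Psi_1$ at the origin and $\Psi_2$ at $\beta\be^\perp$, so $\beta$ is the impact parameter. The target and the projectile are the exact solutions
\[
A=\Psi_1,\qquad B=e^{iW\sigma-iW^2z}\,\Psi_2(\br-2Wz\be,z).
\]
Define the Hermitian matrices
\begin{equation}\label{kick}
G_j(\eta)=\int\Psi_j\Psi_j^\dagger\big|_{z=0}\,d\sigma,\qquad
\Phi_j=\sin^2\theta\;{\rm tr}\,G_j+\cos^2\theta\;G_j .
\end{equation}

We use the norm $\|f\|_*=\|f\|+(2\pi)^{-2}\|\hat f\|_{L^1}$, where $\hat f$ is the full Fourier transform. This is an algebra norm that controls $\sup|f|$ and is controlled by the $H^2$ norm. Free propagation and multiplication by plane waves preserve it, and $\Pi$ is bounded in it.

\begin{theorem}
After decreasing $\epsilon_0$, there is $C$ with the following property. Let $Z\ge1$ and $W\ge Ce^{CZ}$. The solution of (\ref{model}) equal to $A+B$ at $z=-Z$ exists for $|z|\le Z$ and satisfies
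\begin{equation}\label{survive}
\|\Psi-A-B\|_*\le Ce^{CZ}/W .
\end{equation}
At $z=\delta=W^{-1/2}$, when the solitons are at least $2W^{1/2}$ apart,
\begin{equation}\label{law}
\Psi=A+B+\frac{i}{2W}e^{i\delta\nabla^2}\big[\Phi_2A(0)+\Phi_1B(0)\big]+{\cal R},\qquad
\|{\cal R}\|_*\le C\nu,
\end{equation}
where $\nu=\epsilon W^{-1}+e^{CZ}W^{-3/2}$.
\end{theorem}

\pf Put ${\cal F}(\Psi)={\cal N}_\epsilon(|\Psi|^2)\Psi$. For small $\epsilon_0$, the series (\ref{series}) makes ${\cal F}$ uniformly Lipschitz on a ball containing the unit neighborhood of every $A+B$. Define the interaction term
\[
{\cal D}={\cal F}(A+B)-{\cal F}(A)-{\cal F}(B),
\]
and let ${\cal D}_0$ be its cubic part. We claim that
\begin{equation}\label{defect}
\|{\cal D}_0\|_*\le C\jb{Wz}^{-2},\qquad\|{\cal D}-{\cal D}_0\|_*\le C\epsilon\jb{Wz}^{-2}.
\end{equation}

The coefficient of $(-\epsilon)^k$ in ${\cal F}(A+B)$ is a sum of $2\cdot4^{k+1}$ products
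\[
f_0\,\be_x\cdot\Pi f_1\Pi\cdots\Pi f_{k+1}\be_x ,
\]
where $f_0$ is $A$ or $B$, and every other factor is $|A|^2$, $|B|^2$, $A^\dagger B$, or $B^\dagger A$. Each product is bounded by $C^{k+1}$, which suffices when $d=2W|z|\le1$. The two products involving only one soliton cancel in ${\cal D}$.

Every other product contains a mixed factor, of norm $O(e^{-cd})$, or a block $f\Pi g$ in which $f$ and $g$ belong to different solitons. In the latter case, cut $f$ and $g$ off smoothly to discs of radius $d/4$ about their centers, with error $O(e^{-cd})$. Between these discs the kernel of $\Pi$ and its derivatives are $O(d^{-2})$. Removing any carrier wave from $f$ and estimating in $H^2$, we get $\|f\Pi(gh)\|_*\le Cd^{-2}\sup|h|$ for the truncated factors. Summing over $k$ proves (\ref{defect}).

The difference $w=\Psi-A-B$ obeys
\[
w(z)=i\int_{-Z}^ze^{i(z-z')\nabla^2}\big[{\cal F}(A+B+w)-{\cal F}(A+B)+{\cal D}\big]dz' .
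\]
Contraction and Gronwall's inequality give existence and (\ref{survive}). They also give $\|w(-\delta)\|_*\le Ce^{CZ}W^{-3/2}$. On $[-\delta,\delta]$, the difference of the ${\cal F}$ terms contributes at most $Ce^{CZ}\delta/W$, and ${\cal D}-{\cal D}_0$ at most $C\epsilon/W$.

It remains to compute $\int_{-\delta}^\delta e^{-iz\nabla^2}{\cal D}_0\,dz$, where
\[
{\cal D}_0=\E(|B|^2)A+\E(B^\dagger A)B+\E(B^\dagger A)A+(A\leftrightarrow B).
\]

The first term is $O(\jb{Wz}^{-2})$ in $H^4$. Replacing $e^{-iz\nabla^2}$ by one, replacing $A(z)$ by $A(0)$, and extending the integral to the whole line cost $O(W^{-3/2})$. The result is $(2W)^{-1}A(0)\int\E|\Psi_2|^2d\sigma$. Write $\E|\Psi_2|^2=g_{xx}$, where $\nabla^2g=|\Psi_2|^2$ and $\nabla g\to0$ at infinity. Derivatives with respect to $\sigma$ integrate to zero, so
\[
\int g_{xx}\,d\sigma=\sin^2\theta\int g_{\eta\eta}\,d\sigma=\sin^2\theta\;{\rm tr}\,G_2 .
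\]

In the second term, $\E$ acts on the envelope of $B^\dagger A$ with the symbol $m({\bf k}-W\be)$. This envelope is $O(e^{-cW|z|})$ in every Sobolev norm, and
\[
|m({\bf k}-W\be)-\cos^2\theta|\le C|{\bf k}|/W .
\]
The carrier waves cancel. Making the same replacements, and freezing the internal phases of $\Psi_2$ at $z=0$, gives $(2W)^{-1}\cos^2\theta\,G_2A(0)+O(W^{-3/2})$.

The third term has the form $e^{-iW\sigma+iW^2z}h$, with $\|h\|_{H^4}+W^{-1}\|h_z\|_{H^2}\le Ce^{-cW|z|}$. After applying $e^{-iz\nabla^2}$, it becomes $e^{2iW^2z}$ times a function whose $z$ derivative has norm $O(We^{-cW|z|})$. One integration by parts bounds its integral by $CW^{-2}$.

These three terms give $(2W)^{-1}\Phi_2A(0)$. By Galilean invariance, the other three give $(2W)^{-1}\Phi_1B(0)$ with the same errors. \epf

To measure the outgoing target, we pass the field through a wide aperture and a spatial filter,
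\[
J=\zeta(W^{-1/4}\br)\,\zeta(-iW^{-1/4}\nabla),
\]
where $\zeta\in C_c^\infty$ equals one near the origin. The acquired linear and angular momenta are $(J\Psi,\hat OJ\Psi)$ at $z=\delta$, with $\hat O=-i\nabla$ and $\hat O=-i\br\times\nabla$.

The filter removes the projectile to all orders in $1/W$. Thus $J\Psi=A(\delta)+\frac{i}{2W}\Phi_2A(0)+J{\cal R}$, up to $O(W^{-3/2})$ in every Schwartz seminorm. We have $(A,\hat OA)=0$ and $\|\hat OJ\|\le CW^{1/2}$. The momenta therefore equal $(2W)^{-1}(A,i[\hat O,\Phi_2]A)+O(\nu)$, evaluated at $z=0$:
\begin{equation}\label{transfer}
\Delta{\bf p}=\frac{\be^\perp}{2W}\int{\cal S}\,d\br+O(\nu),\qquad
\Delta L=\frac1{2W}\int\sigma\,{\cal S}\,d\br+O(\nu),\qquad
{\cal S}=\Psi_1^\dagger\,\Phi_2'(\eta)\,\Psi_1 .
\end{equation}

\subsection{Soliton-dipole scattering}

Let the target be a dipole $(u,v)$ and the projectile a fundamental soliton with projected intensity ${\rm tr}\,G_2=\Gamma(\eta-\beta)$. If the projectile is coherent with $u$, as in Ref.~\cite{source}, then
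\[
{\cal S}=(u^2+v^2\sin^2\theta)\,\Gamma'(\eta-\beta).
\]
If it is incoherent with both components, then
\[
{\cal S}=(u^2+v^2)\sin^2\theta\;\Gamma'(\eta-\beta).
\]
Three consequences hold for the leading terms of (\ref{transfer}).

First, an incoherent projectile moving along the bias field ($\theta=0$) does not deflect the dipole. A coherent one acts on the $u$ component alone.

Second, the transfer decays exponentially with the impact parameter, although the induced index decays only as $r^{-2}$. The attractive and repulsive parts of this tail cancel along the trajectory.

Third, the torque vanishes for $\theta=0$ and $\theta=\pi/2$ by parity, but some oblique collisions do transfer angular momentum. The coherent and incoherent values of $\Delta L$ differ by
\[
\frac{\cos^2\theta}{2W}\int\sigma u^2\,\Gamma'(\eta-\beta)\,d\br .
\]
Suppose this vanished for all $\beta$ and $\theta$. The transform of $\Gamma$ has only isolated zeros, so $\int\sigma u^2d\sigma$ would vanish on every line. The angular derivative of $\widehat{u^2}$ would then be zero, making $u^2$ radial. This is impossible for a nonzero $u$ that is odd in $y$.

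\subsection{Dipole-dipole collisions}

Take two dipoles whose $u$ components are coherent and whose $v$ components are mutually incoherent, as in the anisotropic simulations of Ref.~\cite{source}. At $z=0$, let $\Psi_1=(u_1,v_1,0)$ and $\Psi_2=(e^{i\alpha}u_2,0,v_2)$. With $\Gamma_u=\int u_2^2\,d\sigma$ and $\Gamma_v=\int v_2^2\,d\sigma$, we find
\[
{\cal S}=u_1^2\,\Gamma_u'+\sin^2\theta\,\big[v_1^2\,\Gamma_u'+(u_1^2+v_1^2)\,\Gamma_v'\big].
\]
The relative phase $\alpha$, which decides between fusion and repulsion in the slower collisions of Ref.~\cite{source}, drops out at this order. For motion along the bias field, the leading deflection comes entirely from the interference grating of the two dipole components.

\section{Conclusions}

We have proved that the full anisotropic photorefractive model supports dipole-mode vector solitons perpendicular to the bias field, with every ratio of the beam powers. At low intensity this establishes the family found numerically in Ref.~\cite{motzek}, including the fundamental soliton and the scalar bound dipole at its ends. The mechanism is expressed by (\ref{upper}) and (\ref{lower}): a beam with enough power to trap itself also has enough power to guide a dipole mode in its inverse-square tail. For fast collisions, Eqs.~(\ref{kick}) and (\ref{transfer}) replace the qualitative rules of Ref.~\cite{source} by explicit formulas with controlled errors.

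The bound $\epsilon_0$ comes from compactness and is not explicit, so we do not claim to reach the experimental intensities $I\sim1$. Estimate (\ref{survive}) shows that the solitons survive over distances up to a small multiple of $\ln W$. Their uniqueness, their stability over longer distances, and their slow collisions are not settled here.

\end{document}
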